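# A short proof of the clustering formula for staircase Jack polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** At $\alpha=-(k+1)/(r-1)$, the Jack polynomials indexed by staircase partitions are regular and translation invariant, and they factorize when a cluster of variables coincide. We prove all three facts by one induction, working directly with the differential operators that define Jack polynomials.

## 1. The theorem

Fix integers $k\ge1$ and $r\ge2$ such that
$$a=k+1\quad\text{and}\quad b=r-1$$
are coprime. For integers $s,n\ge1$ put
$$d=as-1,\qquad h=bs+1,\qquad N=n+d,$$
and define partitions $\nu$ and $\kappa$ by
$$\nu_i=r\Big\lfloor\frac{n-i}{k}\Big\rfloor\quad(1\le i\le n),\qquad \kappa=(\nu_1+h,\dots,\nu_n+h,\underbrace{0,\dots,0}_{d}).$$
In frequency notation, with $1\le m\le k$ and $m\equiv n \pmod k$,
$$\kappa=[\,d\;0^{(r-1)s}\,k\,0^{r-1}\,k\cdots0^{r-1}\,m\,],\qquad \nu=[\,k\,0^{r-1}\,k\cdots0^{r-1}\,m\,].$$
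These are the partitions $\kappa(k,r,s,m)$ and $\kappa(k,r,1,m)$ of Baratta and Forrester [BF, §4.1]. Let $P_\lambda$ denote the monic Jack polynomial.

**Theorem.** *At $\alpha=-(k+1)/(r-1)$, the polynomials $P_\kappa(z_1,\dots,z_N)$ and $P_\nu(x_1,\dots,x_n)$ have no pole and are translation invariant. Moreover,*
$$P_\kappa(x_1,\dots,x_n,\underbrace{\zeta,\dots,\zeta}_{(k+1)s-1})=\prod_{i=1}^n(x_i-\zeta)^{(r-1)s+1}\;P_\nu(x_1,\dots,x_n).\tag{1}$$

Formula (1) is the main result of [BF], with its full range of parameters. The formula for rectangular partitions in [BF] is the case $s=1$, $n\le k$.

### Previous proofs

Bernevig and Haldane [BH1, BH2] discovered (1) for $m=k$. Estienne and Santachiara [ES] proved the case $s=1$, $m=k$ by conformal field theory.

The simplest earlier proof that I know is that of [BF]. It deduces (1) in a few lines from translation invariance, which it quotes from [BH1, BH2] and from Jolicoeur and Luque [JL]. The substance lies in that quoted result, whose proof has three parts.

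1. Lassalle's explicit formula [La] expands $\sum_i\partial_iP_\kappa$ in the Jack polynomials obtained by removing one box from $\kappa$. It rests on the Pieri rule and generalized binomial coefficients.
2. These neighbouring polynomials are shown to have no pole, following Feigin, Jimbo, Miwa and Mukhin [FJMM].
3. The coefficients of the expansion are shown to vanish.

In [JL] this is carried out for Macdonald polynomials and then specialized.

Later work proves more general statements with more machinery. Colmenarejo, Dunkl and Luque [CDL] obtain a Macdonald analogue of (1) from [JL] and shifted Macdonald polynomials. Desrosiers and Gatica [DG] treat Jack polynomials with prescribed symmetry, using generalizations of Lassalle's formula. Berkesch Zamaere, Griffeth and Sam [BGS] prove divisibility by the product in (1) for a larger class of partitions, using representations of rational Cherednik algebras.

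### What is new

The theorem is known; the contribution is the proof. We never expand in the Jack basis, and the only Jack polynomials we specialize are the staircases themselves. Instead, we suppose that $\sum_i\partial_iP_\kappa\ne0$ and get a contradiction from its leading monomial alone.

This removes Lassalle's formula and the theory behind it. No Pieri, binomial, norm, evaluation or integrality theorem is used, and no Macdonald, shifted or nonsymmetric polynomial appears. Regularity and translation invariance are both proved, uniformly in $k,r,s,m$.

Some ingredients are borrowed. The use of descents of a permutation in Lemma 3 is adapted from [FJMM, §2.3]. The passage from translation invariance to (1) is the observation of [BF]. Commutators of Sekiguchi operators with lowering operators, related to Lemma 1, appear in connection with Pieri rules in [NS, Sh].

## 2. The defining operators

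Put $\theta=1/\alpha$ and $\partial_i=\partial/\partial z_i$. Write
$$\Delta=\prod_{i<j}(z_i-z_j)=\sum_\beta\operatorname{sgn}(\beta)\,z^\beta,$$
where $\beta$ runs over the rearrangements of $(N-1,\dots,1,0)$. The Sekiguchi and Laplace–Beltrami operators are
$$S(u)=\frac1\Delta\sum_\beta\operatorname{sgn}(\beta)\,z^\beta\prod_{i=1}^N(u+\theta\beta_i+z_i\partial_i),\qquad
D=\frac12\sum_iz_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{z_i^2}{z_i-z_j}\,\partial_i .$$

We use only the following textbook facts [Mac, Ch. VI, §3 Ex. 3, §4 Ex. 2, and (4.17)].

* $S(u)$ and $D$ are commuting differential operators. They preserve symmetric polynomials and are triangular on the monomial basis $m_\lambda$ in dominance order. The diagonal entry of $S(u)$ at $m_\lambda$ is
$$\chi_\lambda(u)=\prod_{i=1}^N\big(u+\lambda_i+\theta(N-i)\big).$$
We write $\varepsilon_\lambda$ for that of $D$; its value is not needed.
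* For indeterminate $\theta$, the Jack polynomial $P_\lambda$ is their joint eigenfunction of the form $m_\lambda+{}$lower terms.
* Jack polynomials are stable under setting variables to zero, and adding $1$ to every part multiplies them by the product of the variables. In particular,
$$P_\kappa(x_1,\dots,x_n,0,\dots,0)=(x_1\cdots x_n)^h\,P_\nu(x_1,\dots,x_n).\tag{2}$$

The *leading exponent* of a nonzero symmetric polynomial is the lexicographically greatest $\mu$ such that $z^\mu$ occurs in it. It is a partition. By triangularity, $S(u)$ and $D$ multiply the coefficient of $z^\mu$ by $\chi_\mu(u)$ and $\varepsilon_\mu$ respectively, and create no greater exponent.

In the rest of this section $\theta$ is arbitrary. Let
$$L=\sum_i\partial_i,\qquad p=\sum_iz_i^{-1},$$
with $p$ acting by multiplication. A polynomial is translation invariant exactly when $L$ kills it.

**Lemma 1.** *As operators,*
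$$Dp=pD+p-L,\tag{3}$$
$$S(u)\,(L+up)=\big(L+(u-1)p\big)\,S(u).\tag{4}$$

*Proof.* Identity (3) follows from the Leibniz rule and $\sum_{i\ne j}(z_i-z_j)^{-1}=0$.

For (4), put $e=z_1\cdots z_N$ and $\partial_I=\prod_{i\in I}\partial_i$. Expanding the product in the definition of $S(0)$ gives
$$S(0)=eR,\qquad R=\sum_{I\subseteq\{1,\dots,N\}}\theta^{|I|}\,\frac{\partial_I\Delta}{\Delta}\,\partial_{I^c}.$$
The operator $R$ commutes with $L$, because $\Delta$ is translation invariant. It suffices to prove (4) for integer $u$. Then $S(u)=e^{-u}S(0)e^u=e^{1-u}Re^u$ and $L+up=e^{-u}Le^u$. So the two sides of (4) are $e^{1-u}RLe^u$ and $e^{1-u}LRe^u$. ∎

**Lemma 2.** *Let $f$ be a symmetric polynomial with $S(u)f=\chi(u)f$ and $Df=\varepsilon f$. If $g=Lf$ is nonzero, with leading exponent $\mu$, then*
$$(u+\gamma)\,\chi_\mu(u)=(u+\gamma-1)\,\chi(u),\qquad\text{where }\ \gamma=\varepsilon+1-\varepsilon_\mu.\tag{5}$$

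*Proof.* The operator $T=\varepsilon+1-D$ commutes with $S(u)$, and $T(pf)=g$ by (3). Apply (4) to $f$, and then apply $T$. This gives
$$S(u)\,(T+u)\,g=\chi(u)\,(T+u-1)\,g.$$
Now compare the coefficients of $z^\mu$. ∎

## 3. A lemma on staircases

From now on $\theta=-b/a$, unless stated otherwise. We use the product $\chi_\lambda$ for any integer vector $\lambda$.

**Lemma 3.** *Let $\lambda$ be either $\kappa$, or $\kappa$ with one entry lowered by $1$. If a partition $\mu=(\mu_1,\dots,\mu_N)$ satisfies $\chi_\mu=\chi_\lambda$, then $\mu_{n+1}=0$.*

*Proof.* Matching the factors of $\chi_\mu$ and $\chi_\lambda$ gives a permutation $\sigma$ with
$$\mu_i=\lambda_{\sigma(i)}+\frac ba\big(\sigma(i)-i\big).\tag{6}$$
Since $a$ and $b$ are coprime, $\sigma(i)\equiv i\pmod a$.

*Claim. Suppose $v=\sigma(j)>\sigma(j+1)=w$ and $w\le n$. Then $w$ is the index of the lowered entry. If also $w\le n-k$, then $v=w+k$.*

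Indeed, $v-w=ta-1$ for some $t\ge1$. By (6), the inequality $\mu_j\ge\mu_{j+1}$ says that $\lambda_w-\lambda_v\le tb$. On the other hand:

* If $v\le n$, then $v-w\ge tk$ gives $\kappa_w-\kappa_v\ge tr=tb+t$.
* If $v>n$, put $q=\lfloor(n-w)/k\rfloor$. From $v\le N$ we get $(t-s)a\le n-w$, so $t\le s+q$. Hence $\kappa_w-\kappa_v=bs+1+rq\ge tb+1+q$.

So entry $w$ must have been lowered, with $t=1$ in the first case and $q=0$ in the second. This proves the claim.

Next, $\sigma$ fixes every $i\le n-k$. Otherwise, let $i\le n-k$ be the least index moved. The word $\sigma(i),\dots,\sigma(N)$ is an arrangement of $i,\dots,N$ whose first letter is at least $i+a>i+k$. The letter $i$ follows a larger letter, so by the claim $i$ is the lowered index and its predecessor is $i+k$. The earliest letter that is at most $i+k$ also follows a larger letter, so it too must be the lowered index $i$. This is impossible, since $i+k$ comes before $i$.

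Since $n+1-a=n-k$, it follows that $\sigma$ permutes the set $J$ of indices $i>n$ with $i\equiv n+1\pmod a$. Summing (6) over $J$ gives
$$\sum_{i\in J}\mu_i=\sum_{i\in J}\lambda_i\le0 .$$
Hence $\mu_{n+1}=0$. ∎

## 4. Proof of the theorem

We use induction on $n$, for all $s$ at once. If $n\le k$, then $P_\nu=1$. If $n>k$, then $\nu$ is the partition $\kappa$ formed with $(n-k,1)$ in place of $(n,s)$. In either case we may assume that $P_\nu$ has no pole and is translation invariant.

Write $z=(x,y)$ with $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_d)$. A subscript $x$ or $y$ marks an operator formed in those variables alone.

### Step 1. $P_\kappa$ has no pole

Suppose that $P_\kappa$, as a function of $\theta$, has a pole at $-b/a$. Let $\phi\ne0$ be the coefficient of the most singular term of its Laurent expansion. Then $S(u)\phi=\chi_\kappa(u)\phi$ at $\theta=-b/a$, so the leading exponent $\mu$ of $\phi$ satisfies $\chi_\mu=\chi_\kappa$. By Lemma 3, $\mu_{n+1}=0$, and therefore $\phi(x,0)\ne0$. But $P_\kappa(x,0)$ has no pole by (2), so $\phi(x,0)=0$. This is a contradiction.

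### Step 2. An eigenvalue equation for $LP_\kappa$ at $y=0$

Put $f=P_\kappa$, $\varepsilon=\varepsilon_\kappa$ and $g=Lf$. Expand any symmetric polynomial $\phi$ as
$$\phi=\phi_0(x)+(y_1+\dots+y_d)\,\phi_1(x)+O(y^2).$$
We have
$$D=D_x+D_y+\theta\sum_{i,j}\frac{x_i^2\,\partial_{x_i}-y_j^2\,\partial_{y_j}}{x_i-y_j},\qquad \frac{x_i^2}{x_i-y_j}=x_i+y_j+O(y^2).$$
The operator $D_y$ preserves degree in $y$ and multiplies $y_1+\dots+y_d$ by $\theta(d-1)$. So, with $D'=D_x+\theta d\sum_ix_i\partial_{x_i}$,
$$(D\phi)_0=D'\phi_0,\qquad (D\phi)_1=\big(D'+\theta(d-1)\big)\phi_1+\theta L_x\phi_0 .$$
Put $\eta=\varepsilon-\theta(d-1)$. The equation $Df=\varepsilon f$ now gives
$$D'f_0=\varepsilon f_0,\qquad (D'-\eta)f_1=-\theta L_xf_0.\tag{7}$$

By (2) and the translation invariance of $P_\nu$, we have $L_xf_0=h\,p_xf_0$. Identity (3) in $n$ variables gives $D'p_x=p_xD'+(1-\theta d)p_x-L_x$. Since $1-h=\theta(d+1)$, we obtain
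$$D'(p_xf_0)=(\varepsilon+1-\theta d-h)\,p_xf_0=(\varepsilon+\theta)\,p_xf_0 .$$
Multiplying by $h$,
$$(D'-\eta)\,L_xf_0=\theta d\,L_xf_0.\tag{8}$$
Finally $g_0=L_xf_0+d\,f_1$, so (7) and (8) give $(D'-\eta)g_0=0$. That is,
$$(Dg)(x,0)=\eta\,g(x,0).\tag{9}$$

### Step 3. $P_\kappa$ is translation invariant

Suppose $g\ne0$, and let $\mu$ be its leading exponent. Then (5) holds with $\chi=\chi_\kappa$. It shows that $u+\gamma$ is a factor of $\chi_\kappa$, and that replacing this factor by $u+\gamma-1$ produces $\chi_\mu$. So Lemma 3 applies, and $\mu_{n+1}=0$.

We now compute $\gamma$ in two ways.

* The monomial $z^\mu$ involves only $x$. Comparing its coefficients in (9) gives $\varepsilon_\mu=\eta$, so $\gamma=1+\theta(d-1)$.
* The last $d$ factors of $\chi_\mu$ and $\chi_\kappa$ agree. Cancelling them in (5) and setting $u=-\gamma$ gives $\gamma=\kappa_i+\theta(N-i)$ for some $i\le n$.

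Equating the two values gives $\kappa_i-1=b(n-i+1)/(k+1)$. But
$$\kappa_i-1\ \ge\ b\Big(1+\Big\lfloor\frac{n-i}{k}\Big\rfloor\Big)\ \ge\ \frac{b(n-i+1)}{k}.$$
This contradiction shows that $LP_\kappa=0$.

### Step 4. The clustering formula

Translate all variables by $-\zeta$, apply (2), and use the translation invariance of $P_\nu$:
$$P_\kappa(x,\zeta,\dots,\zeta)=P_\kappa(x_1-\zeta,\dots,x_n-\zeta,0,\dots,0)=\prod_{i=1}^n(x_i-\zeta)^h\,P_\nu(x).$$
This is (1), and the induction is complete. ∎
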